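\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\tick}{\mathrm{ticket}}
\newcommand{\call}{\mathrm{call}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\quit}{\mathsf{quit}}
\newcommand{\stopp}{\mathsf{stop}}
\newcommand{\by}[1]{\xrightarrow{#1}}

\title{Deadlock-Free Synthesis of Asynchronous Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Non-deterministic implementations of regular trace languages usually
deadlock after a wrong guess. We study the cost of avoiding this.
If the $k$ processes may agree on their initial states, then every
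trace language accepted by an automaton with $n$ states has a
deadlock-free asynchronous automaton with $n^2\cdot k^{O(k)}$ local
states. If there must be a single initial state, then the existence of a
deadlock-free implementation is undecidable, already for six processes.
For prefix-closed languages the latter problem is decidable, and the
optimal exponent of $n$ is $k/2$ up to an additive constant.
\end{abstract}
\textbf{Keywords}: Mazurkiewicz traces, distributed synthesis, deadlocks,
state complexity, undecidability.

\section*{Introduction}
Zielonka's theorem \cite{Zielonka87} turns any regular trace language into a
network of finite-state processes that synchronize on shared actions.
Baudru and Morin \cite{BM05} showed that, with non-determinism, the number of
local states can be made polynomial in the size of the specification, with a
degree that depends on the alphabet. Their processes guess paths in a common
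unfolding, and the guesses are compared only when processes meet or when the
run is over. A wrong guess may therefore leave the system in a state from
which no correct behaviour can be completed. Such a \emph{deadlock} does no
harm to an acceptor, but it makes the automaton useless as a program.
Deadlock-free (or \emph{safe}) automata are named as a next goal in
\cite{BM05}, and they are the subject of \cite{SEM03,ADGS13}.

Two facts are known. First, every regular trace language has a deadlock-free
implementation if the initial global state may be chosen in a set, that is,
if the processes may come to an agreement before they start
\cite{Zielonka89}. Second, the languages that have a \emph{deterministic}
deadlock-free implementation form a proper subclass, described by a simple
diamond condition \cite{SEM03,ADGS13}. This leaves two questions.
How small can deadlock-free implementations be?
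And which languages have one in the model of \cite{BM05}, which is
non-deterministic and has a single initial state?

We show that both answers depend on the initial agreement.
When it is available, a \emph{quadratic} number of local states is enough on
every distribution. The processes share out the work to be done, and no
process ever accepts a task that cannot be finished
(Sections~\ref{S-algo} and~\ref{S-prop}).
When it is not available, the existence of a deadlock-free implementation is
\emph{undecidable} (Subsection~\ref{SS-undec}). For prefix-closed languages
we obtain a decidable characterization and almost matching bounds on the
degree of the polynomial (Subsection~\ref{SS-prefix}).

\section{Background and main results}
An automaton $\A=(Q,\imath,\Sigma,\to,F)$ over a finite alphabet $\Sigma$ has
a finite set of states $Q$, an initial state $\imath$, a possibly
non-deterministic transition relation $\to$ and a set of final states $F$.
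We write $q\by{u}q'$ if the word $u$ labels a path from $q$ to $q'$, and
$L(\A)$ for the accepted language.

\subsection{Mazurkiewicz traces}
Let $K$ be a set of $k$ \emph{processes}. A \emph{distribution} gives each
action $a\in\Sigma$ a non-empty set $\Loc(a)\subseteq K$ of
\emph{participants}. For a word $u$ we let $\Loc(u)$ be the set of processes
that participate in some letter of $u$. Two words $u,v$ are
\emph{independent} if $\Loc(u)\cap\Loc(v)=\emptyset$. We write $u\sim v$, and
call $u$ and $v$ \emph{equivalent}, if $v$ is obtained from $u$ by repeatedly
exchanging adjacent independent letters. This holds exactly when $u$ and $v$
have the same projection on the actions of each process \cite{Book95}.
A \emph{trace language} is a set of words closed under~$\sim$.

\subsection{Asynchronous automata and deadlocks}
\begin{definition}
An \emph{asynchronous automaton} has a finite set $S_p$ of local states for
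each $p\in K$, a binary relation $\partial_a$ on $\prod_{p\in\Loc(a)}S_p$ for
each $a\in\Sigma$, and two sets $\In,\Fin\subseteq\prod_{p\in K}S_p$ of
initial and final global states. It is \emph{pointed} if $|\In|=1$.
\end{definition}
An $a$-transition between global states changes the components in $\Loc(a)$
according to $\partial_a$ and leaves the others unchanged. A \emph{run} is a
path that starts in $\In$, and it is accepting if it ends in $\Fin$.
Equivalent words connect the same pairs of global states, so the accepted
language is a trace language. An \emph{implementation} of $L$ is an
asynchronous automaton that accepts exactly $L$.
As in \cite{BM05}, we measure it by the number of local states per process.

\begin{definition}
An asynchronous automaton is \emph{deadlock-free} if each of its runs can be
extended to an accepting run.
\end{definition}
For example, let $a$ and $b$ be independent and let $L=\{a,b\}$. A
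deadlock-free implementation may have one initial state that allows only $a$
and another that allows only $b$. A pointed implementation has a run on $ab$,
so it is not deadlock-free.

\subsection{Main results and comparisons to related works}
\begin{theorem}\label{T-quadratic}
Let $L$ be a trace language accepted by an automaton with $n$ states.
One can construct a deadlock-free implementation of $L$ with at most
$n^2(k+2)^{2k+1}$ local states per process. Its set of final states is a
product of sets of local states.
\end{theorem}
The existence of a deadlock-free implementation is due to Zielonka
\cite{Zielonka89}; see \cite{BM07} for message-passing systems. The new point
is the size. To our knowledge, the exponent of $n$ grows with the distribution
in all published constructions for arbitrary distributions, even when
deadlocks are allowed. It is $(2|\Sigma|+2)^{|\Sigma|+1}$ in \cite{BM05}, a
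method developed further in \cite{Baudru09,Baudru11}. The deterministic
construction of \cite{GGMW10} yields $O(4^{k^4}n^{k^2})$ states. Quadratic
bounds are known for acyclic and tree-like distributions \cite{KM13,LMP26},
and a linear bound for fair specifications \cite{BMSS25}.

\begin{theorem}\label{T-undecidable}
Given a distribution over six processes and a deterministic automaton that
accepts a trace language $L$, it is undecidable whether $L$ has a pointed
deadlock-free implementation. No computable function of the input bounds the
size of a smallest such implementation when there is one.
\end{theorem}
Thus the effective characterizations known for deterministic deadlock-free
automata \cite{SEM03,ADGS13}, and for automata with local initial and final
conditions \cite{Baudru09}, have no counterpart here. The closest negative
results concern other problems. In \cite{SEM03} one looks for an implementable
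language \emph{included} in a given regular language. In \cite{Gimbert22} one
looks for a strategy against an \emph{environment}. In
Theorem~\ref{T-undecidable} the language is prescribed exactly and every
action may be refused.

\begin{theorem}\label{T-prefix}
Let $k\geq2$ and let $L$ be a non-empty prefix-closed trace language accepted
by an automaton with $n$ states.
\begin{enumerate}
\item $L$ has a pointed deadlock-free implementation if and only if
\begin{equation}
uv\in L\quad\text{for all independent words }u,v\in L.\tag{U}
\end{equation}
\item In that case it has one with $n^{\lfloor k/2\rfloor+2}\cdot2^{O(k^2)}$
local states per process.
\end{enumerate}
For $k\geq4$ there is a distribution over $k$ processes on which this exponent
of $n$ cannot be lowered below $\lfloor k/2\rfloor-1$, even if the
specification is deterministic.
\end{theorem}

\section{Delegation algorithm}\label{S-algo}
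In this section and the next one we fix an automaton
$\A=(Q,\imath,\Sigma,\to,F)$ with $n$ states such that $L=L(\A)$ is a trace
language. No diamond property is required of $\A$ itself.

At any time the future of the system is cut into at most $k$ \emph{tasks}.
Each task asks for a path between two states of $\A$ and is held by one
process, its \emph{leader}. When a leader performs an action, it cuts the rest
of its task into smaller tasks and delegates them to the participants of that
action. A system of \emph{tickets} makes each process work for the tasks in
the right order.

\subsection{Building words from leaders}
The two notions below are defined together, by induction on the length.
\begin{definition}
Let $P\subseteq K$. A \emph{$P$-sequence} is a word $u_1\dots u_m$, $m\geq0$,
where each $u_i$ is led by a process
$p_i\in P\setminus\Loc(u_1\dots u_{i-1})$.
A word is \emph{led by $p$} if it has the form $av$, where $p\in\Loc(a)$ and
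$v$ is a $\Loc(a)$-sequence.
\end{definition}
Since $p_i\in\Loc(u_i)$, the processes $p_i$ are distinct, and so $m\leq|P|$.

A word is \emph{anchored} in $P$ if each of its letters has a participant that
belongs to $P$ or participates in an earlier letter. Every word is anchored in
$K$. The next lemma amounts to sorting a trace by a depth-first search, and it
is close to the classical lexicographic normal form \cite{Book95}.

\begin{lemma}\label{L-normal}
Every word anchored in $P$ is equivalent to a $P$-sequence.
\end{lemma}
\begin{proof}
We use induction on the length of the word $u$. The empty word is a
$P$-sequence. Otherwise let $a$ be the first letter of $u$ and choose
$p\in P\cap\Loc(a)$. Mark this letter and then, from left to right, each
letter that shares a process with an earlier marked letter. Let $av$ be the
subword of marked letters and $w$ the subword of unmarked letters.

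An unmarked letter is independent of all marked letters before it. Hence
$u\sim wav$, $p\notin\Loc(w)$, and $w$ is anchored in $P$. Moreover $v$ is
anchored in $\Loc(a)$. By induction $w$ is equivalent to a $P$-sequence $w'$,
and $v$ to a $\Loc(a)$-sequence $v'$. Then $av'$ is led by $p$, and $w'(av')$
is a $P$-sequence.\qed
\end{proof}

\subsection{Building plans from tasks}
Consider a tuple $T=(q,q',D,p)$ with $q,q'\in Q$, $D\subseteq K$ and $p\in K$.
A word $u$ \emph{fits} $T$ if $q\by{u}q'$ and $\Loc(u)\subseteq D$.
It \emph{realizes} $T$ if in addition $\Loc(u)=D$ and $u$ is led by $p$.

\begin{definition}
A \emph{task} is a tuple $T=(q,q',D,p)$ that is realized by some word. We call
$D$ its \emph{domain} and $p$ its \emph{leader}. An \emph{agenda} is a
sequence of tasks $T_i=(q_i,q_i',D_i,p_i)$, $1\leq i\leq m$, such that
$p_i\notin D_1\cup\dots\cup D_{i-1}$ for all $i$. It is a \emph{plan from $q$
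to $q'$} if $q_1=q$, $q_i'=q_{i+1}$ for $i<m$, and $q_m'=q'$. The empty agenda
is a plan from each state to itself.
\end{definition}
A leader belongs to the domain of its task, so the tasks of an agenda have
distinct leaders. If a $P$-sequence $u_1\dots u_m$ labels a path from $q$ to
$q'$, then its factors realize the tasks of a plan from $q$ to $q'$ with
leaders in $P$.

Let $T=(q,q',D,p)$ be a task and $a$ an action with $p\in\Loc(a)$.
An \emph{$a$-refinement} of $T$ is a plan $T'_1\dots T'_l$ from some state
$q''$ to $q'$ such that $q\by{a}q''$, its leaders $p'_1,\dots,p'_l$ belong to
$\Loc(a)$, and its domains satisfy
\[\Loc(a)\cup D'_1\cup\dots\cup D'_l=D.\]

\subsection{Construction of an asynchronous automaton}\label{SS-construction}
We define an asynchronous automaton $\B$. A local state of a process $p$
consists of
\begin{itemize}
\item a value $\tick_p(r)\in K$ for each $r\in K$, the ticket that $p$ shows
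  to $r$;
\item a value $\call_p\in K\cup\{\bot\}$, the ticket that $p$ will serve next;
\item either nothing more, or a task $(q,q',D,p)$ and a map
  $\nxt_p:D\to K\cup\{\bot\}$. In the second case we say that $p$
  \emph{holds} this task.
\end{itemize}
The value $\nxt_p(r)$ is the ticket that $r$ must serve once it has done its
part of the task. The tasks that need a given process thus form a linked list,
much as in list-based queue locks \cite{MCS91}.

\begin{definition}\label{D-encode}
A global state \emph{encodes} the agenda $T_1\dots T_m$ if the following
holds.
\begin{description}
\item[$\mathsf E_1$:] Each leader $p_i$ holds $T_i$, and no other process
  holds a task.
\item[$\mathsf E_2$:] For each $r\in K$, the map $p\mapsto\tick_p(r)$ is
  injective.
\item[$\mathsf E_3$:] For each $r\in K$, if $s_1,\dots,s_h$ are, in the order
  of the agenda, the leaders of the tasks whose domain contains $r$, then
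  \[(\call_r,\nxt_{s_1}(r),\dots,\nxt_{s_h}(r))
   =(\tick_{s_1}(r),\dots,\tick_{s_h}(r),\bot).\]
\end{description}
\end{definition}
Each agenda has exactly one encoding with $\tick_p(r)=p$ for all $p$ and $r$.
We call it the \emph{standard} encoding. The initial states of $\B$ are the
standard encodings of the plans from $\imath$ to a state of $F$. A global
state is final if no process holds a task. The transitions are given by
Algorithm~1.

\medskip
\noindent\textbf{Alg.~1.} An $a$-transition of $\B$
\begin{enumerate}
\item Check that exactly one process $p\in\Loc(a)$ holds a task
  $T=(q,q',D,p)$, and that $\call_r=\tick_p(r)$ for all $r\in\Loc(a)$.
  Put $\nu=\nxt_p$.
\item Choose an $a$-refinement $T'_1\dots T'_l$ of $T$. Remove $T$ from $p$
  and give each $T'_j$ to its leader.
\item For each $r\in D$, let $s_1,\dots,s_h$ be, in order, the leaders of the
  tasks $T'_j$ whose domain contains $r$.
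  \begin{enumerate}
  \item If $h=0$, put $\call_r:=\nu(r)$.
  \item If $h\geq1$, first exchange the values of $\tick_p(r)$ and
    $\tick_{s_1}(r)$. Then put $\nxt_{s_j}(r):=\tick_{s_{j+1}}(r)$ for $j<h$,
    and $\nxt_{s_h}(r):=\nu(r)$.
  \end{enumerate}
\end{enumerate}
There is no transition if the check fails or if no refinement exists.

\subsection{Remarks}\label{SS-remarks}
Algorithm~1 reads and writes only the local states of the participants of $a$.
Indeed the leaders of a refinement belong to $\Loc(a)$, and $h=0$ in Step~3
implies $r\in\Loc(a)$.

The set of tasks is computable. By the inductive definition of led words, it
is the least set that contains each tuple having an $a$-refinement made of
members of the set, for some action $a$.

The local states do not mention actions. Hence the construction, and the
proofs of Section~\ref{S-prop}, remain valid for an infinite alphabet. This is
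used in Appendix~\ref{A-prefix}.

\section{Properties of the delegation algorithm}\label{S-prop}
\subsection{Complexity analysis}\label{SS-complexity}
A process has $k^k$ possible ticket maps and $k+1$ possible calls. The pair
$(D,\nxt_p)$ is a non-empty partial map from $K$ to $K\cup\{\bot\}$, and there
are $(k+2)^k-1$ of these. So the number of local states is at most
\[k^k(k+1)\bigl(1+n^2((k+2)^k-1)\bigr)\;\leq\;n^2(k+2)^{2k+1}.\]

\subsection{Proof of Theorem~\ref{T-quadratic}}
\begin{lemma}\label{L-step}
Let $g$ encode $T_1\dots T_m$, and let $g\by{a}g'$ be a transition that uses a
refinement $T'_1\dots T'_l$ of $T_i$. Then $\Loc(a)$ is disjoint from
$D_1\cup\dots\cup D_{i-1}$, and
$T_1\dots T_{i-1}\,T'_1\dots T'_l\,T_{i+1}\dots T_m$ is an agenda encoded
by~$g'$.
\end{lemma}
\begin{proof}
Let $r\in\Loc(a)\subseteq D_i$, and let $T_j$ be the first task whose domain
contains $r$. We have $\call_r=\tick_{p_j}(r)$ by $\mathsf E_3$, and
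$\call_r=\tick_{p_i}(r)$ by Step~1. So $j=i$ by $\mathsf E_2$. This proves the
first claim. The new sequence is an agenda because the new leaders lie in
$\Loc(a)$ and the new domains lie in $D_i$.

Condition $\mathsf E_1$ follows from Steps~1 and~2, and $\mathsf E_2$ is
preserved by exchanges. The leaders of the tasks other than $T_i$ do not
participate in $a$, so their local states are unchanged. Hence $\mathsf E_3$
is not affected for $r\notin D_i$. Let $r\in D_i$, with $h$ as in Step~3.

If $h=0$, then $r\in\Loc(a)$, so $T_i$ was the first task in the list of $r$.
Step~3(a) removes it from this list. If $h\geq1$, then $s_1$ receives the old
value of $\tick_{p_i}(r)$, so the entry that pointed to $T_i$ now points to
the task of $s_1$. Step~3(b) links the new tasks in order, and makes the last
one point where $T_i$ did. In both cases $\mathsf E_3$ holds for $r$.\qed
\end{proof}

The next lemma says that every agenda can be carried out.
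\begin{lemma}\label{L-progress}
If $g$ encodes $T_1\dots T_m$ and each $u_i$ realizes $T_i$, then
$u_1\dots u_m$ leads in $\B$ from $g$ to a final state.
\end{lemma}
\begin{proof}
We use induction on $|u_1\dots u_m|$. If $m=0$ then $g$ is final. Otherwise
$u_1=av_1\dots v_l$, where $p_1\in\Loc(a)$ and $v_1\dots v_l$ is a
$\Loc(a)$-sequence. A path $q_1\by{u_1}q_1'$ provides an $a$-refinement of
$T_1$ whose tasks are realized by $v_1,\dots,v_l$.

We have $\Loc(a)\subseteq D_1$. So none of $p_2,\dots,p_m$ participates in
$a$, and $\mathsf E_3$ gives $\call_r=\tick_{p_1}(r)$ for all $r\in\Loc(a)$.
Thus Algorithm~1 applies. By Lemma~\ref{L-step} the new state encodes an
agenda realized by $v_1,\dots,v_l,u_2,\dots,u_m$, and the induction hypothesis
applies to it.\qed
\end{proof}

\begin{lemma}\label{L-invariant}
Suppose that a run on $w$ ends in $g$. Then $g$ encodes an agenda
$T_1\dots T_m$ such that $wu_1\dots u_m\in L$ whenever each $u_i$ fits $T_i$.
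\end{lemma}
\begin{proof}
Initially the agenda is a plan from $\imath$ to a final state, and the claim
is clear. Assume it for $w$, and take an $a$-transition that refines $T_i$
into $T'_1\dots T'_l$. Consider the agenda given by Lemma~\ref{L-step}. Let
$u_j$ fit $T_j$ for $j\neq i$, and let $v_j$ fit $T'_j$. Then $av_1\dots v_l$
fits $T_i$, so
\[w\,u_1\dots u_{i-1}\;av_1\dots v_l\;u_{i+1}\dots u_m\in L.\]
By Lemma~\ref{L-step}, $a$ is independent of $u_1\dots u_{i-1}$. Since $L$ is
a trace language, we may move $a$ next to $w$.\qed
\end{proof}

\begin{lemma}\label{L-complete}
Each word of $L$ that is anchored in $P$ is accepted by $\B$ from an initial
state that encodes a plan with at most $|P|$ tasks.
\end{lemma}
\begin{proof}
By Lemma~\ref{L-normal} the word is equivalent to a $P$-sequence, which also
belongs to $L$. An accepting path of $\A$ on this sequence gives a plan with
at most $|P|$ tasks. Apply Lemma~\ref{L-progress} to its standard
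encoding.\qed
\end{proof}

Theorem~\ref{T-quadratic} follows. Lemma~\ref{L-complete} with $P=K$ shows
that $\B$ accepts all words of $L$. A final state can encode only the empty
agenda, so by Lemma~\ref{L-invariant} it accepts no other word. Every
reachable state encodes an agenda, and every task is realized by some word, so
$\B$ is deadlock-free by Lemma~\ref{L-progress}. Its size was bounded in
Subsection~\ref{SS-complexity}.

\section{Synthesis with a single initial state}
\subsection{Undecidability}\label{SS-undec}
A \emph{tile} is a square with a colour on each of its west, east, south and
north sides. A \emph{tiling} by a finite set of tiles $\W$ is a map
$\theta:\mathbb Z^2\to\W$ such that adjacent tiles have the same colour on
their common side. It is \emph{periodic} if there is $M\geq1$ with
$\theta(s+M,t)=\theta(s,t+M)=\theta(s,t)$ for all $s,t$. Gurevich and Koryakov
\cite{GK72} proved that it is undecidable whether a finite set of tiles admits
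a periodic tiling.

We use two teams of processes, $\{x_0,x_1,x_2\}$ and $\{y_0,y_1,y_2\}$, that
count two coordinates independently. Pairs formed of one process from each
team then make concurrent announcements about the position reached. This layout
is borrowed from Gimbert's undecidability proof for distributed games
\cite{Gimbert22}, where the environment triggers the announcements. Here there
is no environment, and the announcements must be forced by the absence of
deadlocks alone.

The actions and their participants are as follows, where $\tau$ ranges over
$\W$ and $c$ over the colours.
\[
\begin{array}{ll@{\qquad}ll}
\go,\ \quit_0,\ \quit_1: & \{x_0,x_1,x_2\} &
\go',\ \quit'_0,\ \quit'_1: & \{y_0,y_1,y_2\}\\
a_0: & \{x_1,x_2\} & b_0: & \{y_1,y_2\}\\
a_1: & \{x_0,x_2\} & b_1: & \{y_0,y_1\}\\
\langle0,\tau\rangle: & \{x_0,y_0\} & \langle1,c\rangle: & \{x_1,y_1\}\\
\langle2,c\rangle: & \{x_2,y_2\} & \stopp: & \text{all six processes}
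\end{array}
\]
We call $a_0,a_1,b_0,b_1$ \emph{steps}, and $\langle e,\cdot\rangle$ an
\emph{announcement of pair $e$}. For $i\geq0$, let $\alpha_i$ be $\go$
followed by the first $i$ letters of $a_0a_1a_0a_1\dots$ For $j\geq0$, let
$\beta_j$ be $\go'$ followed by the first $j$ letters of $b_0b_1b_0b_1\dots$

The language $L_\W$ consists of all words equivalent to a word of one of the
following two kinds.
\begin{enumerate}
\item $\alpha_i\beta_j\langle0,\tau\rangle\langle1,c\rangle\langle2,d\rangle$.
  Here $c$ is the west colour of $\tau$ if $i$ is even and its east colour if
  $i$ is odd. Likewise $d$ is the south colour of $\tau$ if $j$ is even and
  its north colour if $j$ is odd.
\item $\alpha_i\,\quit'_{i\bmod2}\,\stopp$, or
  $\quit_{j\bmod2}\,\beta_j\,\stopp$, or $\quit_e\,\quit'_f\,\stopp$ with
  $e,f\in\{0,1\}$.
\end{enumerate}
The words of the first kind display a tile and two of its sides. The words of
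the second kind prevent a team from deciding in advance where it will stop
counting.

Process $x_2$ sees all of $\alpha_i$, and process $y_1$ sees all of $\beta_j$.
So a finite automaton can test membership in $L_\W$ by checking the form of
the six projections, while it records the two parities and the announcements
or quitting actions. Hence $L_\W$ is effectively a regular trace language.

\begin{lemma}\label{L-tiling-to-aut}
If $\W$ has a periodic tiling in which every tile of $\W$ occurs, then $L_\W$
has a pointed deadlock-free implementation with a single final state.
\end{lemma}
\begin{lemma}\label{L-aut-to-tiling}
If $\W\neq\emptyset$ and $L_\W$ has a pointed deadlock-free implementation,
then $\W$ has a periodic tiling.
\end{lemma}
These lemmas are proved in Appendices~\ref{A-forth} and~\ref{A-back}. They
show that $\W$ has a periodic tiling if and only if $L_{\W'}$ has a pointed
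deadlock-free implementation for some non-empty $\W'\subseteq\W$. There are
finitely many such subsets, so the first claim of Theorem~\ref{T-undecidable}
follows. One can decide whether a given asynchronous automaton is
deadlock-free and accepts $L$. A computable bound on the size would therefore
allow an exhaustive search, which proves the second claim.

The same proof applies if the set of final states is required to be a product
of local sets.

\subsection{Prefix-closed languages}\label{SS-prefix}
If $L$ is prefix-closed, then every word that labels a run of a deadlock-free
implementation belongs to $L$. In a pointed automaton, runs on two independent
words $u$ and $v$ combine into a run on $uv$. So Condition~(U) is necessary.
It is decidable: writing $L_P$ for the set of words $u\in L$ with
$\Loc(u)\subseteq P$, it says that $L_PL_{K\setminus P}\subseteq L$ for all
$P\subseteq K$.

For the converse, each process guesses an initial plan, remembers it, and
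synchronizes only with processes that made the same guess. The details are in
Appendix~\ref{A-prefix}.
\begin{lemma}\label{L-prefix-upper}
If $L$ is as in Theorem~\ref{T-prefix} and satisfies \textup{(U)}, then it has
a pointed implementation in which all states are final, with
$n^{\lfloor k/2\rfloor+2}\cdot2^{O(k^2)}$ local states per process.
\end{lemma}

It remains to prove the lower bound. Let $m=\lfloor k/2\rfloor\geq2$. We use a
ring of processes $l_i,r_i$ for $0\leq i<m$, with indices modulo $m$. If $k$
is odd, the remaining process has no action. The actions are $c_i$, $s_i$ and
$t_i$, with
\[\Loc(c_i)=\{l_i\},\qquad\Loc(s_i)=\{l_i,r_i\},\qquad
  \Loc(t_i)=\{r_i,l_{i+1}\}.\]
For $N\geq1$, let $R_N$ be the set of words such that
\begin{itemize}
\item the projection on each $l_i$ is a prefix of a word of
  $c_i^*s_it_{i-1}$, and the projection on each $r_i$ is a prefix of $s_it_i$;
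\item if at least $m-1$ of the actions $t_i$ occur, then the total number of
  occurrences of $c_0,\dots,c_{m-1}$ is divisible by $N$.
\end{itemize}
This is a trace language. Once $m-1$ of the $t_i$ have occurred, so have all
the $s_i$, and no $c_i$ can follow. Hence $R_N$ is prefix-closed. A word that
contains all the $s_i$ and at least $m-1$ of the $t_i$ is not the product of
two non-empty independent words. Hence $R_N$ satisfies (U). A deterministic
automaton with at most $2^kN$ states accepts $R_N$: it records which $s_i$ and
$t_i$ have occurred, and counts the other letters modulo $N$.

\begin{lemma}\label{L-prefix-lower}
In any pointed deadlock-free implementation of $R_N$, the process $l_0$ has at
least $N^{m-1}$ local states.
\end{lemma}
\begin{proof}
There are $N^{m-1}$ vectors $z\in\{0,\dots,N-1\}^m$ whose sum is divisible by
$N$. For each of them fix a run $\rho_z$ on
\[c_0^{z_0}\dots c_{m-1}^{z_{m-1}}\;s_0\dots s_{m-1}\;t_0\dots t_{m-1},\]
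and let $\sigma(z)$ be the state of $l_0$ just after $s_0$. Suppose that
$\sigma(z)=\sigma(z')$ with $z\neq z'$. Let $j$ be the least index with
$z_j\neq z'_j$. Then $j\leq m-2$, because both sums are divisible by $N$.

We build a run in which $t_j$ does not occur. The processes $l_i,r_i$ with
$i\leq j$ follow $\rho_z$ on their actions $c_i$ and $s_i$, and on
$t_0,\dots,t_{j-1}$. The processes with $i>j$ follow $\rho_{z'}$ on their
actions $c_i$ and $s_i$, and on $t_{j+1},\dots,t_{m-2}$. This is possible
because the two groups are disjoint and the initial state is unique. Now
$r_{m-1}$ and $l_0$ are in the states from which they perform $t_{m-1}$ in
$\rho_{z'}$, so we can add this transition.

The resulting word contains $m-1$ of the $t_i$. Its number of letters $c_i$ is
congruent to $z_j-z'_j\not\equiv0$ modulo $N$. So it labels a run and does not
belong to $R_N$, a contradiction. Thus $\sigma$ is injective.\qed
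\end{proof}
The distribution does not depend on $N$, so this completes the proof of
Theorem~\ref{T-prefix}.

\section*{Conclusion and future work}
Deadlock-freedom does not stand in the way of polynomial synthesis, provided
that the processes can agree once, before they start. The degree of the
polynomial is then at most two on every distribution. Without this agreement
the degree rises to about $k/2$ for prefix-closed languages, and for general
languages the problem has no algorithmic solution.

The factor $(k+2)^{2k+1}$ in Theorem~\ref{T-quadratic} comes from the domains
and the tickets. We do not know whether deadlock-free implementations can be
polynomial in $k$ as well, nor whether the exponent two is optimal. We also
leave open whether Theorem~\ref{T-undecidable} holds with fewer than six
processes. Finally, since tasks are only ever passed forward, delegation may
be suitable for infinite traces, another direction proposed in \cite{BM05}.

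\appendix

\section{Proof of Lemma~\ref{L-tiling-to-aut}}\label{A-forth}
Let $\theta$ be a tiling with period $M$ that uses every tile. For $I$ and $J$
modulo $2M$, put $\Theta(I,J)=\theta(\lfloor I/2\rfloor,\lfloor J/2\rfloor)$.
Let $H(I,J)$ be the west colour of this tile if $I$ is even, and its east
colour if $I$ is odd. Let $V(I,J)$ be its south colour if $J$ is even, and its
north colour if $J$ is odd. Since $\theta$ is a tiling,
\begin{equation}\label{E-match}
H(I,J)=H(I+1,J)\ \text{ for odd }I,\qquad
V(I,J)=V(I,J+1)\ \text{ for odd }J.
\end{equation}

\paragraph{The automaton.}
A process is \emph{initial}, or \emph{running} with a stored value modulo
$2M$, or it has \emph{quit} with a stored bit, or it is \emph{done}. All
processes are initial in the initial state, and all are done in the final
state.

If the processes of the first team are initial, they may perform $\quit_e$ and
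store the bit $e$. They may instead perform $\go$, and then they all start
running with the same arbitrary even value. The \emph{counter} $I$ of this
team is the last value stored by $x_2$. The step $a_e$ is enabled when its two
participants are running and $I\equiv e\pmod2$. Both then store $I+1$. The
second team behaves in the same way, and its counter $J$ is the last value
stored by $y_1$.

The action $\stopp$ is enabled when both teams have quit, and when one team
has quit with the bit $e$ while the other is running with a counter of
parity~$e$. It makes all processes done.

Suppose that both teams have started. The last value stored by $x_0$ is
$2\lfloor I/2\rfloor$, and the last one stored by $y_0$ is
$2\lfloor J/2\rfloor$. The last value stored by $x_1$ is either $I$, or it is
$I-1$ and is odd. The same holds for $y_2$ and $J$. By~(\ref{E-match}), the
functions $\Theta$, $H$ and $V$, applied to the last values stored by the
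pairs $0$, $1$ and $2$ respectively, return $\Theta(I,J)$, $H(I,J)$ and
$V(I,J)$. We let each pair announce this result whenever both of its processes
are running. They are then done. A process that is done stores no further
value, so an announced result remains correct for the current counters
whatever steps follow.

\paragraph{The accepted language.}
An accepting run contains either $\stopp$ or three announcements. In the first
case its label is equivalent to a word of the second kind. In the second case
its label is equivalent to $\alpha_i\beta_j$ followed by the announcements of
$\Theta(I,J)$, $H(I,J)$ and $V(I,J)$, where the last counters $I$ and $J$ have
the parities of $i$ and $j$. This is a word of the first kind.

Conversely, all words of the second kind are accepted. Take a word of the
first kind with parameters $i,j,\tau$, and choose $(s,t)$ with
$\theta(s,t)=\tau$. The teams can choose even starting values such that, after
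$i$ and $j$ steps, their counters are $2s+(i\bmod2)$ and $2t+(j\bmod2)$. Then
they make the required announcements.

\paragraph{Absence of deadlocks.}
Consider a reachable state. A team that has not moved yet can start, so we may
assume that both have moved. If both have quit, then $\stopp$ is enabled. If
exactly one has quit, then no announcement has occurred, and $\stopp$ is
enabled after at most one step of the other team. If both have started, then
each pair that has not yet announced can do so. In all cases the final state
is reached.\qed

\section{Proof of Lemma~\ref{L-aut-to-tiling}}\label{A-back}
Fix a pointed deadlock-free implementation of $L_\W$.

\paragraph{The teams can always go on counting.}
Consider a run on $\alpha_i$ and put $e=(i+1)\bmod2$. The word
$\alpha_{i+1}\quit'_e\,\stopp$ is accepted, so the second team can perform
$\quit'_e$ from its initial local states. These states are unique. Hence our
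run extends to a run on $\alpha_i\,\quit'_e$, and then to an accepting run.
As $i$ has the wrong parity, the next action must be the step $a_{i\bmod2}$.
This transition concerns the first team only. So every run on $\alpha_i$
extends to a run on $\alpha_{i+1}$. The same holds for $\beta_j$.

Since $\W\neq\emptyset$, there is an accepting run on $\alpha_1\beta_1$
followed by three announcements. Extend its parts on $\alpha_1$ and on
$\beta_1$ to two infinite runs, one for each team. In doing so, always choose
the next transition as a function of the current states of the team and the
parity of its number of steps. For $i,j\geq1$, let $X(i)$ and $Y(j)$ be the
states of the teams after $\alpha_i$ and $\beta_j$. Both sequences are
ultimately periodic. The word $\alpha_i\beta_j$ labels a run to the global
state $(X(i),Y(j))$, which we call \emph{position $(i,j)$}.

A position is \emph{open} if each of the three pairs has an enabled
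announcement there. Position $(1,1)$ is open. The pairs are disjoint, so at an
open position any three enabled announcements, one for each pair, can be
performed in a row. In a word of $L_\W$ an announcement is the last action of
its participants. So the resulting word has no proper extension in $L_\W$, and
by deadlock-freedom it belongs to $L_\W$. We have shown:
\begin{quote}
$(\ast)$ If $\langle0,\tau\rangle$, $\langle1,c\rangle$ and
$\langle2,d\rangle$ are enabled at $(i,j)$, then $c$ and $d$ are the colours
of $\tau$ prescribed by the parities of $i$ and $j$.
\end{quote}

\paragraph{Open positions spread.}
Let $(i,j)$ be open, with $j$ odd. We claim that $(i+1,j)$ is open.

Suppose first that $i$ is odd. The step from $i$ to $i+1$ is $a_1$, which does
not involve $x_1$. So pair $1$ has an enabled announcement at $(i+1,j)$.
Perform it, and extend the run to an accepting one. The first team makes no
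further step, because its next step $a_0$ involves $x_1$. The second team
makes no further step, because all its steps involve $y_1$. So the extension
consists of announcements of the other two pairs, and these were already
enabled at $(i+1,j)$.

Suppose now that $i$ is even. The step from $i$ to $i+1$ is $a_0$, which does
not involve $x_0$. So pair $0$ has an enabled announcement at $(i+1,j)$. The
next steps of the two teams are $a_1$ and $b_1$, which involve $x_0$ and
$y_0$. We conclude as before.

Symmetrically, if $(i,j)$ is open and $i$ is odd, then $(i,j+1)$ is open.
Starting from $(1,1)$, we find that $(i,j)$ is open whenever $i,j\geq1$ and at
least one of them is odd.

\paragraph{The tiling.}
Fix a total order on $\W$. For $s,t\geq0$, let $\theta(s,t)$ be the least tile
$\tau$ such that $\langle0,\tau\rangle$ is enabled at $(2s+1,2t+1)$. Let
$\langle1,c\rangle$ be enabled at the same position. By $(\ast)$, $c$ is the
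east colour of $\theta(s,t)$.

Now consider the open position $(2s+2,2t+1)$. The announcement
$\langle1,c\rangle$ is enabled there, because $x_1$ has the same state in
$X(2s+1)$ and in $X(2s+2)$. So is $\langle0,\theta(s+1,t)\rangle$, because
$x_0$ has the same state in $X(2s+2)$ and in $X(2s+3)$. By $(\ast)$, $c$ is
the west colour of $\theta(s+1,t)$. In the same way the north colour of
$\theta(s,t)$ is the south colour of $\theta(s,t+1)$.

Finally, $\theta(s,t)$ depends only on $X(2s+1)$ and $Y(2t+1)$. So there is
$M\geq1$ such that $\theta(s+M,t)=\theta(s,t+M)=\theta(s,t)$ for all large $s$
and $t$. Repeating an $M\times M$ block from this region gives a periodic
tiling of $\mathbb Z^2$.\qed

\section{Proof of Lemma~\ref{L-prefix-upper}}\label{A-prefix}
Let $\A$ accept $L$. We may assume that a final state is reachable from each
state of $\A$. Since $L$ is prefix-closed, it then consists of all words that
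label a path from $\imath$. An action is \emph{private} if it has one
participant, and \emph{shared} otherwise.

\paragraph{Absorbing private actions.}
An initial plan may have $k$ tasks. To get down to $k/2$, we attach the first
private actions of each process to its first shared action. Let $\Sigma'$ be
the possibly infinite alphabet of pairs $[w,a]$, where $a\in\Sigma$ and $w$ is
a word of private actions with $\Loc(w)\subseteq\Loc(a)$. Put
$\Loc([w,a])=\Loc(a)$, and let $\pi$ be the morphism with $\pi([w,a])=wa$.

Let $\A'$ have the same states as $\A$, with $q\by{[w,a]}q'$ if and only if
$q\by{wa}q'$ in $\A$. It accepts the prefix-closed trace language
$\pi^{-1}(L)$. Apply the construction of Subsection~\ref{SS-construction} to
$\A'$, and call the result $\B'$. It is deadlock-free, so $\pi(u')\in L$
whenever $u'$ labels a run of $\B'$.

Let $\In_0$ be the set of initial states of $\B'$ with at most
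$\lfloor k/2\rfloor$ tasks. Such a state is determined by the end states,
domains and leaders of its tasks. Hence
\[|\In_0|\leq n^{\lfloor k/2\rfloor}\cdot2^{O(k^2)}.\]

\paragraph{The automaton.}
We define a pointed automaton $\Cc$ over $\Sigma$ in which all states are
final. A process $p$ is \emph{alone} until its first shared action, and
\emph{engaged} afterwards.

While it is alone, and has performed the private word $w_p$, it stores a
triple $(q_1,q_2,q_3)$ with $\imath\by{w_p}q_1$ and $q_2\by{w_p}q_3$. Its
initial state is a special state that may act as any triple $(\imath,q,q)$. A
private action advances the first and third components along transitions of
$\A$.

An engaged process stores a pair $(g,s)$, where $g\in\In_0$ never changes and
$s$ is a local state of $\B'$. On a private action $a$ it follows a transition
of $\B'$ on $[\varepsilon,a]$.

On a shared action $a$, the participants choose $g\in\In_0$, which must be the
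first component of every engaged participant. Each participant $p$ that was
alone becomes engaged, in the state $(g,g_p)$. Then they run Algorithm~1 for
$\B'$ on the letter $[w,a]$, where $w$ is the concatenation, in a fixed order,
of the words $w_p$ of the participants that were alone. The algorithm depends
on $w$ only through the condition $q\by{wa}q''$ in the choice of a refinement.
We replace this condition by the following one: the stored pairs $(q_2,q_3)$
of these participants form a chain from $q$ to a state that has an
$a$-transition to $q''$. The new condition implies the old one. Conversely,
any path $q\by{wa}q''$ provides suitable pairs for the processes to guess.

Each process has at most $1+n^3+|\In_0|\cdot n^2(k+2)^{2k+1}$ local states,
which is within the required bound because $k\geq2$.

For a word $u$ in which every process of $\Loc(u)$ has a shared action, let
$\hat u$ be the word over $\Sigma'$ obtained by attaching the initial private
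actions of each process to its first shared action, in the order fixed above.
Then $\pi(\hat u)\sim u$.

\paragraph{Every accepted word is in $L$.}
Let $u$ label a run of $\Cc$. Join two processes when they participate in a
common action of $u$. The connected components split $u$, up to equivalence,
into pairwise independent words. By (U) it suffices to show that each such
word $v$ belongs to $L$. If $v$ has no shared action, this follows from the
first component of the triple. Otherwise all processes of $\Loc(v)$ end up
engaged, and by connectivity they store the same $g$. Then $\hat v$ labels a
run of $\B'$ from $g$, so $v\sim\pi(\hat v)\in L$.

\paragraph{Every word of $L$ is accepted.}
Let $u\in L$. For each process, the word of its private actions before its
first shared action, or of all its actions if none is shared, is a prefix of a
word equivalent to $u$. So it belongs to $L$, and the first component of the
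triple can follow it. In particular the processes with no shared action can
perform their part of $u$.

Let $v$ be the remaining subword of $u$. It is also a prefix of a word
equivalent to $u$, so $v\in L$ and $\hat v\in\pi^{-1}(L)$. Consider the
letters of $\hat v$ that are independent of all earlier letters. They are
pairwise independent, and each has at least two participants. So there are at
most $\lfloor k/2\rfloor$ of them. Choose one participant from each to form a
set $P$. Then $\hat v$ is anchored in $P$, and by Lemma~\ref{L-complete} it
labels a run of $\B'$ from some $g\in\In_0$. The automaton $\Cc$ reproduces
this run on $v$ by always choosing this $g$ and guessing the pairs $(q_2,q_3)$
accordingly.\qed

\end{document}
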